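\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The regularized free fall in a magnetic field\\
\Large Complete symbolic dynamics via continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hydrogen atom in a homogeneous magnetic field is a standard example of
chaos in atomic physics. In 1995 Hansen conjectured that above a critical
energy it has a complete symbolic dynamics on three symbols and no stable orbit.

We prove that completeness has a sharp threshold. At and above it every code is
realized, every periodic code by a periodic orbit, and every finite word by a
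periodic collision orbit. Below it words are missing. For large energy we prove
the whole conjecture: the code determines the orbit and all periodic orbits are
hyperbolic. The main tool is an exact comparison principle, which lets us continue
a degree from large energy down to the threshold.
\end{abstract}

\tableofcontents

\section{Introduction}

An electron released near a proton falls into it and, after regularization,
rebounds periodically. As a first step towards actual atoms, Frauenfelder and
Weber~\cite{FW21} computed the Morse homology of this free fall for the non-local
functional of Barutello, Ortega, and Verzini~\cite{BOV21}. In~\cite{FW26} they
extend the regularization to magnetic fields. The purpose of such theories is to
find the periodic orbits, collisions included, of systems that cannot be solved
explicitly. Here we do this for the best known Stark--Zeeman system~\cite{CFK17},
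the hydrogen atom in a homogeneous magnetic field, also called the diamagnetic
Kepler problem. We work with the regularized flow rather than with the functional.

Let the field point along the $z$-axis and let the angular momentum about this axis
be zero. In the Larmor frame the electron moves in a plane, and in suitable units
\begin{equation}\label{eq:ode}
  \ddot x=-(1+k)x,\qquad \ddot z=-kz,\qquad k:=r^{-3},\quad r:=\sqrt{x^2+z^2}.
\end{equation}
The only parameter is the energy $E=\frac12(\dot x^2+\dot z^2+x^2)-\frac1r$.
The scaled energy of the physics literature is $\epsilon=2^{-2/3}E$.
Collisions are always regularized.

This system is a principal testing ground of quantum chaos~\cite{FrW89}. The orbits
that start and end at the nucleus are visible in its absorption spectra~\cite{DD88}.
Eckhardt and Wintgen~\cite{EW90} found numerically a ternary code for the periodic
orbits; see~\cite{WZ99} for a coding by axis crossings. Hansen~\cite{Han95}
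conjectured that for $\epsilon>0.328782\ldots$ the ternary symbolic dynamics is
complete and no orbit is stable. The semiclassical quantization in~\cite{THM96}
rests on this. Kummer and S\'aenz~\cite{KS94} proved meromorphic non-integrability of
the spatial problem, but we know of no proof of the symbolic dynamics at any energy.

\medskip
To state the results we need some terms. An orbit is \textbf{trapped} if $z$ vanishes
at arbitrarily large positive and negative times. All other orbits ionize, in the
past or in the future. A \textbf{swing} is the arc between two consecutive zeros of $x$.
Each collision counts as an additional, degenerate swing.

A \textbf{transit orbit} is a collision-free orbit with $\dot z>0$ at all times.
It is \textbf{symmetric} if it crosses $z=0$ perpendicularly, at a point $(x_0,0)$
with $x_0>0$. Its swing through this point and the mirror image of this swing under
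$x\mapsto-x$ bound a compact neighborhood of the nucleus, the \textbf{lens}.
A swing of the same energy is \textbf{short} if it lies in the interior of the lens,
and \textbf{long} otherwise. Between two successive long swings we write
\begin{itemize}
\item[$+$] if they have a common end above the nucleus,
\item[$-$] if they have a common end below the nucleus,
\item[$0$] if they are separated by a single short swing, and this swing meets $z=0$.
\end{itemize}
If this rule assigns a sequence in $\{+,0,-\}^\Z$ to an orbit with a marked long swing,
we call the sequence its \textbf{code}. In Levi-Civita coordinates the potential has
four hills, and the three symbols are the three ways to pass from one hill to another,
as in~\cite{EW90}. The free fall along $z=0$ has the code $\ldots000\ldots$\,.
A sequence is \textbf{admissible} if neither of its tails is constantly $+$ or
constantly $-$. Such a tail means ionization.

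\begin{theoremABC}\label{thm:A}
There is $E_c\in(0,\frac23]$ such that a symmetric transit orbit of energy $E$ exists
if and only if $E\ge E_c$. For $E\ge E_c$ and the lens of any such orbit the following holds.
\begin{itemize}
\item[\rm(i)] Every admissible sequence is the code of a trapped orbit. If the sequence
is periodic, the orbit can be chosen periodic.
\item[\rm(ii)] For every word $w$ of length $n\ge0$ there is an orbit which leaves the
nucleus, performs $n+1$ long swings joined according to $w$, and ends the last of them
at the nucleus. It is a periodic collision orbit.
\end{itemize}
The threshold is sharp:
\begin{itemize}
\item[\rm(iii)] If $E<E_c$, then for large $n$ no orbit crosses the axis $n$ times in
succession below the nucleus and immediately afterwards $n$ times above it.
\end{itemize}
\end{theoremABC}

\begin{theoremABC}\label{thm:B}
Let $E$ be sufficiently large and take the lens with $x_0=\frac12$. Then every trapped
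orbit has a code. The code is a bijection from the trapped orbits with a marked long
swing, up to time shift and $x\mapsto-x$, onto the admissible sequences.
Every periodic orbit is hyperbolic.
\end{theoremABC}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Section~\ref{sec:proof}.
\end{proof}

Theorem~\ref{thm:A} proves the completeness part of Hansen's conjecture in its exact range of
validity, and Theorem~\ref{thm:B} proves all of the conjecture for large energy. Two things
are not proved. One is uniqueness and hyperbolicity down to $E_c$. The other is the numerical
value of the threshold, for which we only obtain $0<\epsilon_c<0.42$. A rough numerical
integration, not used below, gives $\epsilon_c\approx0.33$, in agreement with~\cite{Han95}.

\bigskip\noindent
{\bf Idea of proof.}
As in~\cite{FW21}, the solutions are forced by an invariant which is computed in a simpler
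situation. For large $E$ the Coulomb force is a small singular perturbation. The motion
is then governed by three strictly convex generating functions, so each periodic code is
carried by exactly one orbit, of index $\pm1$. This regime is related to the H\'enon map studied by
Devaney~\cite{Dev81} and to the second species orbits of Bolotin and MacKay~\cite{BM00}.

The rest of the proof has no small parameter. Take as time the phase $\varphi$ of the
oscillator $x$. Then the Coulomb force depends on $(z,\dot z)$ only through
$z^2-\dot z^2\sin^2\varphi$, and it does so monotonically. This gives a comparison principle
in the spirit of Kamke~\cite{Kam32}, with two consequences. First, a symmetric transit orbit
can be continued to all larger energies. Second, an orbit with a swing that touches the
boundary of the lens from inside must ionize. So periodic orbits cannot change their
code as the energy varies, and the index survives as long as the lens exists.

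\section{Regularization and escape}\label{sec:reg}

Put $z+ix=\frac12\omega^2$ with $\omega=\omega_1+i\omega_2$, and $dt=|\omega|^2d\tau$.
The orbits of energy $E$ become the orbits of the smooth mechanical system
\[
  \tfrac12|\omega_\tau|^2+|\omega|^2\bigl(\tfrac12\omega_1^2\omega_2^2-E\bigr)=2 .
\]
They exist for all $\tau$ and all $t$. After a collision the electron retraces its path.
For $r\ge1$ its squared speed is at most $2E+2$. Convergence of orbits will mean convergence of the
energies and of the regularized initial data. It implies locally uniform convergence of
$t\mapsto(x,z)$.

We have $x=\omega_1\omega_2$ and $z=\omega_+\omega_-$, where
$\omega_\pm=(\omega_1\pm\omega_2)/\sqrt2$. Each of these four factors vanishes on a line of
symmetry of the potential. Along an orbit it therefore vanishes identically or has only
simple zeros. Orbits with $x\equiv0$ are called \textbf{axial}. For $E\ge0$ they are not trapped.

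On a non-axial orbit a swing lasts at most time $\pi$, by Sturm comparison.
On a non-degenerate swing $|x|$ is strictly concave, so there is exactly one
\textbf{turning point}, where $\dot x=0$. The ends of the swings are the zeros of $\omega_1$
and $\omega_2$, and a degenerate swing is a common zero of the two. Hence
\emph{the swings depend continuously on the orbit}, also through collisions.

An orbit \textbf{escapes directly} from a point if $z>0$ and $\dot z>0$ at all later times.
We freely use the symmetries $x\mapsto-x$, $z\mapsto-z$, and $t\mapsto-t$.

\subsection*{Runge--Lenz identities}

The functions
\[
  \ell:=x\dot z-z\dot x,\qquad A:=\dot z\ell-\frac xr,\qquad B:=-\dot x\ell-\frac zr+zx^2
\]
satisfy, by~\eqref{eq:ode},
\begin{equation}\label{eq:RL}
  \dot\ell=xz,\qquad \dot A=xz\dot z,\qquad \dot B=2x^2\dot z .
\end{equation}
On $z=0$ we have $B=-x\dot x\dot z$. On the half-axis $x=0$, $z>0$ we have
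\begin{equation}\label{eq:axis}
  1+B=z\dot x^2,\qquad \ell^2=z(1+B),\qquad A^2=z\dot z^2(1+B).
\end{equation}

\begin{lemma}[Escape]\label{le:escape}\mbox{}
\begin{itemize}
\item[\rm(a)] Unless $z\equiv0$, the function $z$ has at most one zero in the interior of a swing.
\item[\rm(b)] If $z>0$ on $[t_0,\infty)$, then $\dot z>0$ there and $z\to\infty$.
\item[\rm(c)] An orbit escapes directly from any point with $z,\dot z>0$ and $z\dot z^2\ge2$.
\end{itemize}
In particular, bounded orbits are trapped, and codes of trapped orbits are admissible.
\end{lemma}

\begin{proof}
(a) Suppose $x>0$ on the swing and $z>0$ between two interior zeros. Then $\ell$ is positive
at the first zero and negative at the second, although $\dot\ell>0$ in between.
(b) The function $z$ is positive and strictly concave, hence increasing. The energy bounds $x$.
If $z$ were bounded, $\ddot z$ would stay below a negative constant.
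(c) While $z,\dot z>0$ we have
$\frac{d}{dt}(\frac12\dot z^2-\frac1z)=\dot z(z^{-2}-zr^{-3})\ge0$, so $z\dot z^2\ge2$ persists.
\end{proof}

\section{The comparison principle}\label{sec:comparison}

Along a non-axial arc without collisions write
\[
  (x,\dot x)=R\,(s,c),\qquad s=\sin\varphi,\quad c=\cos\varphi,\quad R>0 .
\]
Then $\dot\varphi=N:=1+ks^2$. We use the \textbf{phase} $\varphi$ as time, with a prime for
$d/d\varphi$. Put
\[
  p:=\dot z,\qquad y:=\frac zp,\qquad \zeta:=z^2-s^2p^2=p^2(y^2-s^2).
\]
Inserting $R^2=2E+\frac2r-p^2$ into $r^2=z^2+s^2R^2$ gives
\begin{equation}\label{eq:r}
  r^2-\frac{2s^2}{r}=\zeta+2Es^2 .
\end{equation}
The left hand side increases with $r$. So \emph{at a given phase $k$ is a strictly decreasing
function of $\zeta+2Es^2$}. From $z'=p/N$ and $p'=-kz/N$ we get, while $p>0$,
\begin{equation}\label{eq:system}
  y'=F(y,k):=\frac{1+ky^2}{1+ks^2},\qquad \zeta'=2p^2(y-sc).
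\end{equation}
The second equation does not contain $k$. For $\zeta\ne0$ it reads
\[
  \zeta'=g(y)\,\zeta,\qquad g(y):=\frac{2(y-sc)}{y^2-s^2}.
\]
We shall use the signs of
\begin{equation}\label{eq:signs}
  \partial_kF=\frac{y^2-s^2}{N^2},\qquad
  \partial_yg=-2\,\frac{(y-sc)^2+s^4}{(y^2-s^2)^2}<0 .
\end{equation}

\begin{proposition}[Comparison]\label{prop:comparison}
Consider points on two non-axial orbits of energies $E\le\tilde E$ whose phases agree
modulo $\pi$. Suppose that at these points
\[
  0<z\le\tilde z,\qquad 0<\tilde y\le y,\qquad
  \text{and either}\quad s=0\quad\text{or}\quad y=\tilde y=|s| .
\]
If the first orbit escapes directly, then so does the second.
\end{proposition}

\begin{proof}
Assume first that $\tilde z>z$. While $z,p>0$, at any zero of $\zeta$ we have $y=|s|>0$ and
therefore $\zeta'=2p^2(|s|-sc)>0$. Hence $\zeta>0$ after the initial phase. The same is true
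of $\tilde\zeta$ as long as $\tilde p>0$. So $y$ and $\tilde y$ both exceed $|s|$.

The ratio $\tilde\zeta/\zeta$ starts with the value $(\tilde z/z)^2>1$, in the second case by
l'H\^opital's rule. As long as it is at least $1$, we have $\tilde k\le k$. Then
$y'\ge F(y,\tilde k)$ by~\eqref{eq:signs}, and so $\tilde y\le y$. But then
$g(\tilde y)\ge g(y)$, and the ratio does not decrease. Thus $\tilde y\le y<\infty$ at all
later phases, and $\tilde p$ stays positive.

If $\tilde z=z$, multiply $(\tilde z,\tilde p)$ by $\lambda>1$, keeping phase and energy, and let
$\lambda\to1$. In the limit $\tilde z$ is non-decreasing, and Lemma~\ref{le:escape}(b) applies.
\end{proof}

\subsection*{Varying the energy}

For each $E$ and $v>0$ there is exactly one $x_0>0$ such that the orbit starting at $(x_0,0)$
with velocity $(0,v)$ has energy $E$. It starts with $\varphi=\frac\pi2$, $y=0$, $\zeta=-v^2$.
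By Lemma~\ref{le:escape}(a) and~\eqref{eq:RL}, the functions $z$ and $\ell$ are positive
afterwards up to $\varphi=\pi$, so no collision occurs. As $y$ increases and $s$ decreases to $0$,
there is a first phase
\[
  \varphi_1=\varphi_1(v,E)\in(\tfrac\pi2,\pi)\qquad\text{with}\qquad y=s .
\]
This zero of $y-s$ is simple, so $\varphi_1$ is continuous. Before it, $\zeta<0$ and
$\partial_kF<0$.

\begin{proposition}[Continuation of transit orbits]\label{prop:continuation}
A symmetric transit orbit of energy $E$ extends to a continuous family of symmetric transit
orbits, one for each energy $\tilde E\ge E$. They all have the same $\varphi_1$, and
$\tilde z(\varphi_1)\ge z(\varphi_1)$.
\end{proposition}

\begin{proof}
We compare the orbits with data $(v,E)$ and $(\tilde v,\tilde E)$ on the interval where
$\zeta$ and $\tilde\zeta$ are both negative.

\smallskip\noindent
{\bf Step 1.} \emph{If $\tilde E=E$ and $\tilde v>v$, then $\tilde\varphi_1>\varphi_1$.}\\
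As long as $\tilde\zeta/\zeta>1$ we have $\tilde k>k$, hence $\tilde y<y$ after the start,
hence the ratio increases. So $\tilde y<y$ up to and including the end of the interval.

\smallskip\noindent
{\bf Step 2.} \emph{At fixed energy $\varphi_1\to\pi$ as $v\to\infty$.}\\
Consider the phases with $s\ge s_0>0$. While $y\le s_0/2$ the function $g$ is bounded, so
$\zeta\to-\infty$ uniformly, and $k\to\infty$ by~\eqref{eq:r}. Since
$y'\le(k^{-1}+y^2)/s_0^2$, we get $y\to0$ uniformly.

\smallskip\noindent
{\bf Step 3.} \emph{Let $\tilde E>E$. If $\tilde\zeta/\zeta\le1$ and $\tilde y\ge y$ at some
phase, then $\tilde\varphi_1<\varphi_1$.}\\
At that phase $\tilde k<k$. As long as this holds, we have $\tilde y>y$ afterwards, so the ratio
decreases, so $\tilde k<k$ persists. Hence $\tilde y>y$ up to and including the end of the interval.

\smallskip\noindent
{\bf Step 4.} \emph{Conclusion.}\\
Let $(v,E)$ belong to the given transit orbit and let $\tilde E>E$. By Step~3 we have
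$\varphi_1(v,\tilde E)<\varphi_1(v,E)$. By Steps~1 and~2 there is a unique $\tilde v>v$ with
$\tilde\varphi_1=\varphi_1$, and it depends continuously on $\tilde E\ge E$.
The ratio $\tilde\zeta/\zeta$ starts above $1$. At a first phase before $\varphi_1$ where it
equals $1$ we would have $g(\tilde y)\le g(y)$, that is $\tilde y\ge y$, contrary to Step~3.
So its limit at $\varphi_1$, which is $\tilde p^2/p^2$, is at least $1$. Hence at $\varphi_1$ we have
$\tilde y=y=s$ and $\tilde z\ge z$. By Proposition~\ref{prop:comparison} the second orbit escapes
directly. Since $\tilde z$ is odd in time, it is a transit orbit.
\end{proof}

\section{The threshold and the isolating lens}\label{sec:lens}

\subsection*{Transit orbits}

\begin{lemma}[Symmetrization]\label{le:symmetric}
If there is a transit orbit of energy $E$, then there is a symmetric one.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:escape}(b) the orbit crosses $z=0$. By symmetry we may assume that $x>0$ and
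$\dot x\le0$ there. This swing ends at a point $(0,h)$ with $h>0$.
Consider the orbits of energy $E$ that arrive at $(0,h)$ from $x>0$ at least as steeply.
By Proposition~\ref{prop:comparison} they escape directly.

Let $z_{\min}$ be the minimum of $z$ between the last turning point and the arrival.
It is continuous in this family, and $z_{\min}\le0$ for the given orbit.
Whenever $z_{\min}\le0$, we have $B\ge0$ at the last zero of $z$, and $B$ increases afterwards.
So $h\dot x^2\ge1$ on arrival, by~\eqref{eq:axis}. Therefore $z_{\min}>0$ for nearly vertical
arrival, and some orbit of the family has $z_{\min}=0$. On its arc $z$ is concave with positive
final slope, so $z$ vanishes exactly at the turning point. This is a symmetric transit orbit.
\end{proof}

\begin{lemma}[Limits]\label{le:limits}
Consider orbits of energies $E_j\to E$ on which $z$ changes sign at $\tau=0$ and has no other zero
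for $|\tau|\le\tau_j$, where $\tau_j\to\infty$. Then there is a transit orbit of energy $E$.
\end{lemma}

\begin{proof}
The regularized initial data are bounded, so we may pass to a limit orbit. If $z\equiv0$ on it,
then it is the periodic free fall, and one of $\omega_\pm$ has infinitely many simple zeros.
Simple zeros persist, so this is impossible. Hence all zeros of $\omega_\pm$ are simple. By
persistence the two factors together have exactly one zero. So there is no collision, $z$ changes
sign once, and Lemma~\ref{le:escape}(b) applies in both time directions.
\end{proof}

\begin{proposition}[Threshold]\label{prop:threshold}
The energies of symmetric transit orbits form a half-line $[E_c,\infty)$ with $E_c>0$.
For $E\ge\frac23$ there is one with $x_0=\frac12$. Assertion~{\rm(iii)} of Theorem~\ref{thm:A} holds.
\end{proposition}

\begin{proof}
Let $E\ge\frac23$ and start at $(\frac12,0)$ with vertical velocity. There $B=0$ and
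$A=a:=E+\frac78\ge\frac{37}{24}$. Up to the axis $\dot z\ell=A+x/r$ stays above $a$
by~\eqref{eq:RL}, so $z$ is a parameter on this arc. Moreover $0\le x\le\frac12$. At the axis
\begin{align*}
  A^2-2(1+B)&\ge a^2-2-\int 2x(2x-az)\,dz\\
  &\ge a^2-2-\int_0^{1/a}(1-az)\,dz=a^2-2-\frac1{2a}>0 .
\end{align*}
By~\eqref{eq:axis} and Lemma~\ref{le:escape}(c) this is a transit orbit. So the set of
energies is not empty. By Proposition~\ref{prop:continuation} and
Lemmas~\ref{le:symmetric} and~\ref{le:limits} it is closed and contains, with any energy, all larger ones.

Along a transit orbit $\int^\infty kz\,dt<\infty$ because $\dot z>0$. Hence $\int^\infty k\,dt<\infty$.
Since $|\frac d{dt}\log R^2|\le k$, the amplitude $R$ has a positive limit. As $r\to\infty$,
it follows that $E>0$.

Suppose (iii) fails at the energy $E$ for arbitrarily large $n$. By Lemma~\ref{le:escape}(a) the function $z$
has just one zero between the first and the last of the $2n$ crossings. Put $\tau=0$ there.
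The functions $\omega_1,\omega_2$ solve linear second order equations with locally bounded
coefficients, so a bounded $\tau$-interval contains a bounded number of crossings.
Lemmas~\ref{le:limits} and~\ref{le:symmetric} now give $E\ge E_c$.
\end{proof}

\subsection*{The lens}

\begin{proposition}[Isolation]\label{prop:isolation}
If a swing of a trapped orbit lies in the lens, then it lies in the interior of the lens.
\end{proposition}

\begin{proof}
Suppose the swing meets the boundary away from the axis. Then it is tangent to the boundary,
and it has the same non-zero speed as the transit orbit there. So up to symmetry the orbit
is the transit orbit, which is not trapped.

Suppose the swing meets a corner. By symmetry we may assume that it ends at the upper corner.
It arrives from inside the lens with the speed of the transit orbit, so its $\dot z$ is at
least as large. By Proposition~\ref{prop:comparison} with $s=0$ it escapes directly.
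\end{proof}

Thus on a trapped orbit both shortness and longness of a swing are stable under small changes of
the orbit and of the lens. A short swing between two long ones is either degenerate or has both ends
away from the nucleus. It meets $z=0$ exactly if it is degenerate or joins the two
half-axes, and both this property and its failure are stable. We conclude:
\begin{equation}\label{eq:stable}
  \parbox{0.8\textwidth}{\emph{A finite word occurs at a given place on a trapped orbit if and
  only if it occurs there on the nearby orbits, for nearby energies and lenses.}}
\end{equation}

\begin{lemma}[Size of the lens]\label{le:size}
Consider a family as in Proposition~\ref{prop:continuation}, or the family $x_0=\frac12$.
For large $E$ the lens lies in the strip $|x|\le\sqrt{E/2}$ and contains the disk $r\le\frac1{2E}$.
\end{lemma}

\begin{proof}
Consider the first kind of family. Since $y'<1$ before $\varphi_1$, we have
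$\sin\varphi_1<\varphi_1-\frac\pi2$. On $[\frac\pi2,\varphi_1]$ the amplitude $R$ increases, so
$x\ge x_0\sin\varphi_1$. If $x_0\ge\sqrt{E/2}$ along a sequence $E\to\infty$, then $k\to0$ and
$y'\to1$ on this interval. This gives $\sin\varphi_1=\varphi_1-\frac\pi2$, a contradiction.

The height $h$ of the corner is at least a positive constant, by
Proposition~\ref{prop:continuation}. It is $O(\sqrt E)$ by the bound on the speed.
At the corner~\eqref{eq:RL} and~\eqref{eq:axis} give
\[
  \sqrt h\le\ell\le x_0v+\tfrac\pi2x_0h,\qquad\text{where}\quad v^2=2E+\tfrac2{x_0}-x_0^2 .
\]
Hence $x_0\sqrt E$ is bounded away from zero.

For both families $v^2\ge E$, so on the boundary swing $\ell\ge x_0v$ is bounded away from zero.
As $\ell^2\le2Er^2+2r$, the boundary has distance at least $\mathrm{const}/\sqrt E$ from the nucleus.
\end{proof}

\section{Large energy and convex generating functions}\label{sec:large}

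In this section and in the appendix we divide lengths by $\sqrt{2E}$ and put $\kappa:=(2E)^{-3/2}$.
Then~\eqref{eq:ode} holds with $k=\kappa r^{-3}$, and
\begin{equation}\label{eq:scaled}
  R^2+p^2=1+\frac{2\kappa}r,\qquad \frac{d^2}{dt^2}r^2=2+\frac{2\kappa}r-4x^2 .
\end{equation}
We assume that $\kappa$ is small. In accordance with Lemma~\ref{le:size} we also assume that the lens lies in
$|x|\le\frac12$ and contains the disk $r\le\kappa$. A turning point is \textbf{outer} if $|x|>\frac12$.
Up to $x\mapsto-x$ a turning point is determined by $(z,p)$, and the flow from one turning point
to another preserves $dp\wedge dz$.

\begin{proposition}[The three passages]\label{prop:passages}
There is $\beta>0$ such that for small $\kappa$ there are three families of arcs, the
\textbf{passages} of types $+,-,0$. Each passage leads from an outer turning point $(z_0,p_0)$
to the next one $(z_1,p_1)$, and the following holds.
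\begin{itemize}
\item[\rm(a)] A passage of type $\pm$ meets the axis once, at a height $b$ with $\pm b>0$.
A passage of type $0$ meets the axis only at the ends of one swing. This swing lies in $r<\kappa$
and meets $z=0$. In this case put $b:=0$.
\item[\rm(b)] Up to $x\mapsto-x$, the passages of type $\sigma$ are parametrized diffeomorphically by
$(p_0,p_1)$ in the convex set $D_\sigma$, where
\[
  D_0:=[-\beta,\beta]^2,\qquad D_\pm:=D_0\cap\{\pm(p_0-p_1)>0\}.
\]
\item[\rm(c)] The four entries of the derivative of $(z_0,p_0)\mapsto(z_1,p_1)$ are non-zero
and have the same sign.
\item[\rm(d)] We have $|z_0-b|,|z_1-b|\le1$. For the types $\pm$ we have $|b|\to\infty$ if and
only if $p_0-p_1\to0$.
\item[\rm(e)] For type $0$ the value of $\ell$ at the pericenter vanishes, transversally, exactly
on the line $p_1=-p_0$. These are the passages with a collision, and they have $z_1=z_0$.
\item[\rm(f)] Every arc between consecutive outer turning points with $|p_0|,|p_1|\le\kappa^{1/4}$
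is a passage.
\end{itemize}
\end{proposition}

\begin{proof}
Appendix~\ref{sec:passages}.
\end{proof}

\begin{lemma}[Trapped orbits consist of passages]\label{le:chain}
An orbit escapes directly from any outer turning point with $z\ge0$ and $p>\kappa^{1/4}$.
Every trapped orbit is a bi-infinite chain of passages, and the sequence of their types is its code.
\end{lemma}

\begin{proof}
For a time $\frac1{10}$ after such a turning point we have $r\ge\frac14$ and $\dot p=O(\kappa)$.
At the end of this time $zp^2\ge\mathrm{const}\cdot\kappa^{3/4}>2\kappa$, which is the rescaled
criterion of Lemma~\ref{le:escape}(c). By symmetry $|p|\le\kappa^{1/4}$ at all outer turning
points of a trapped orbit. By~\eqref{eq:scaled} such an orbit cannot stay in $|x|\le\frac12$ for a
half-line of times, so it has infinitely many outer turning points in both directions.
Now apply (f) and (a).
\end{proof}

On $D_\sigma$ the form $z_1\,dp_1-z_0\,dp_0$ is closed, so it equals $dG_\sigma$ for a function
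$G_\sigma$. Let $(m_{ij})$ be the derivative in (c), which has determinant $1$. The Hessian of
$G_\sigma$ is the quadratic form
\begin{equation}\label{eq:hessian}
  \delta z_1\delta p_1-\delta z_0\delta p_0
  =m_{11}m_{21}\,\delta z_0^2+2m_{12}m_{21}\,\delta z_0\delta p_0+m_{12}m_{22}\,\delta p_0^2 .
\end{equation}
Its determinant in these variables is $m_{12}m_{21}>0$, so it is positive definite.

\begin{proposition}[Hyperbolicity, uniqueness, existence]\label{prop:large}
For small $\kappa$ every periodic orbit is hyperbolic, a trapped orbit is determined by its code
up to time shift and $x\mapsto-x$, and every periodic admissible sequence is the code of a periodic orbit.
\end{proposition}

\begin{proof}
{\bf Step 1.} \emph{Hyperbolicity.}\\
By (c) the derivative of the return map has entries of one strict sign. Since its determinant is
$1$, the product of its diagonal entries exceeds $1$, and its trace exceeds $2$ in absolute value.

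\smallskip\noindent
{\bf Step 2.} \emph{Uniqueness.}\\
Let two trapped orbits have the code $(\sigma_n)$. Let passage $n$ lead from $(z_n,p_n)$ to
$(z_{n+1},p_{n+1})$, write $\Delta$ for the difference between the two orbits, and put
$Q_n:=\Delta z_n\,\Delta p_n$. By convexity of $G_{\sigma_n}$ we have $Q_{n+1}\ge Q_n$, with equality
only if $\Delta p_n=\Delta p_{n+1}=0$.

Call $n$ a return if $\sigma_n=0$ or $\sigma_{n+1}\ne\sigma_n$. By admissibility there are
infinitely many returns in both directions. At a return (d) gives $|b|\le2$ and $|z_n|\le3$.
So $(p_n,p_{n+1})$ lies in a fixed compact convex subset of $D_{\sigma_n}$, and
$Q_{n+1}-Q_n\ge\mathrm{const}\cdot\Delta p_n^2$ with a positive constant.
The monotone sequence $Q_n$ is bounded along the returns. Hence $\Delta p_n\to0$ and
$Q_n\to0$ along the returns, in both directions. So $Q_n\equiv0$ and $\Delta p_n\equiv0$.

\smallskip\noindent
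{\bf Step 3.} \emph{Existence.}\\
Let $(\sigma_j)$ be admissible of period $n$. Consider
\[
  G(\mathbf p):=\sum_{j\in\Z/n}G_{\sigma_j}(p_j,p_{j+1})
\]
on the convex set $D$ where $(p_j,p_{j+1})\in D_{\sigma_j}$ for all $j$. By admissibility $D$
contains a point $\mathbf p^\circ$. The convex function $G$ is bounded below on the bounded set $D$.

Let $\mathbf p$ tend to a point $\mathbf p^*\in\bar D\setminus D$. By (d), with $b_j$ the height of
passage $j$,
\[
  dG(\mathbf p)(\mathbf p^\circ-\mathbf p)
  =\sum_jb_j\bigl[(p^\circ_{j+1}-p^\circ_j)-(p_{j+1}-p_j)\bigr]+O(1)\to-\infty .
\]
Indeed the terms of type $\pm$ with $p^*_j=p^*_{j+1}$ tend to $-\infty$ and the others are bounded.
So near $\mathbf p^*$ a step of fixed length towards $\mathbf p^\circ$ lowers $G$ by a fixed amount.
Hence no minimizing sequence tends to $\mathbf p^*$, and $G$ has a minimizer $\mathbf p\in D$.

We have $\partial G/\partial p_j=z_j^{\rm in}-z_j^{\rm out}$, where $z_j^{\rm in}$ is the final
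height of passage $j-1$ and $z_j^{\rm out}$ is the initial height of passage $j$. So the
passages fit together wherever $|p_j|<\beta$. Suppose $p_j=\beta$. Then
$z_j^{\rm in}\le z_j^{\rm out}$. If $z_j^{\rm out}\ge0$, then by Lemma~\ref{le:chain} the orbit through
$(z_j^{\rm out},\beta)$ escapes directly, and $0<p<\beta$ at all later times. So all later passages
fit together and have type $+$, contrary to admissibility. Otherwise $z_j^{\rm in}<0$, and the same
argument in backward time shows that all types are $-$. The case $p_j=-\beta$ is symmetric.
So the passages form an orbit. It closes up after $n$ or $2n$ passages.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We use the homotopy invariance of the Brouwer degree in the following form; see~\cite{Dol65}.
Let $f$ be a continuous map from an open subset of $[E_0,E_1]\times\R^d$ to $\R^d$. Let $X$ be a
compact and relatively open subset of $f^{-1}(0)$. Then the local degree of $f(E,\cdot)$ at the slice
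$X_E$ does not depend on $E$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:threshold} only (i) and (ii) remain. Take a symmetric transit orbit of
energy $E_0\ge E_c$. Continue it by Proposition~\ref{prop:continuation} to an energy $E_1$ so
large that Lemma~\ref{le:size} and Section~\ref{sec:large} apply. This gives a continuous family of lenses.

\smallskip\noindent
{\bf Step 1.} \emph{Periodic sequences.}\\
Let $\sigma$ be admissible of period $n$. One period consists of $\nu$ swings, where $\nu$ is $n$
plus the number of symbols $0$ in it. The turning points with $x>0$ are parametrized by an
open set of triples $(E,z,p)$. Let $T_E(z,p)$ be the coordinates of the turning point $\nu$ swings
later. This map is defined and continuous on the open set where that swing is non-degenerate.
Let $X$ be the set of those $(E,z,p)$ with $E\in[E_0,E_1]$ and $T_E(z,p)=(z,p)$ whose swing is long and
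gives the code $\sigma$. Periodic orbits are trapped, so by~\eqref{eq:stable} the set $X$ is open
among the fixed points.

The set $X$ is also compact. Indeed its orbits meet $z=0$ in every time interval of length
$\nu\pi$, so they are uniformly bounded. Any sequence of them has a subsequence converging to a
bounded orbit, which is trapped and hence non-axial. By~\eqref{eq:stable} the limit has the code
$\sigma$. In particular its marked swing is non-degenerate, and the limit belongs to $X$.

By Proposition~\ref{prop:large} the slice $X_{E_1}$ is a single hyperbolic fixed point. So
$\mathrm{id}-T_{E_1}$ has degree $\pm1$ there, and $X_{E_0}\ne\emptyset$.

\smallskip\noindent
{\bf Step 2.} \emph{All admissible sequences.}\\
Given $\sigma$, take periodic orbits of energy $E_0$ whose codes agree with $\sigma$ on $[-j,j]$.
Put $t=0$ on the marked swing. A swing lasts at most $\pi$. A long swing has a point outside the
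lens, near which $\dot\varphi$ is bounded, so it lasts at least a fixed positive time. Every symbol $0$
and every change between $+$ and $-$ produces a zero of $z$. Therefore the initial data are bounded, and a
limit orbit as $j\to\infty$ is trapped. By~\eqref{eq:stable} its code is $\sigma$.

\smallskip\noindent
{\bf Step 3.} \emph{Collision orbits.}\\
Let $w$ be a word of length $n$, and let $\nu$ be $n+1$ plus the number of its symbols $0$.
Eject the electron from the nucleus into $x>0$ at the angle $\theta\in(-\frac\pi2,\frac\pi2)$ to the
$x$-axis. Let $f(E,\theta)$ be the value of $\ell$ at the end of the $\nu$-th swing. The function
$f$ is continuous, and it vanishes exactly if this swing ends in a collision. In that case the orbit
is periodic. Let $X$ be the set of zeros of $f$ which realize $w$. The corresponding orbits have the
periodic code $0\,w\,0\,\bar w$, where $\bar w$ is $w$ read backwards. As in Step~1 the set $X$ is
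compact and relatively open.

At the energy $E_1$ there is exactly one orbit with this code. The code is symmetric about each of
the two displayed symbols $0$. By uniqueness the two corresponding passages are invariant under time
reversal, so by Proposition~\ref{prop:passages}(e) they contain collisions. Thus $X_{E_1}$ is one point.

By (e) and~\eqref{eq:hessian}, a non-zero variation through collision passages has
$\delta z\delta p<0$ at the start of the passage and $\delta z\delta p>0$ at its end.
So the variation of $\theta$ has $\delta z\delta p>0$ at the first outer turning point, and
by~\eqref{eq:hessian} at all later ones. At the final collision it is therefore transverse to the
collision passages. Since $\dot\ell=xz$ vanishes at a collision, $f$ and the value of $\ell$ at the
pericenter have the same derivative. Hence $\partial_\theta f\ne0$ by (e). The degree is $\pm1$, and
$X_{E_0}\ne\emptyset$.
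\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{le:size} and~\ref{le:chain} every trapped orbit has a code.
Proposition~\ref{prop:large} gives injectivity and hyperbolicity, and
Theorem~\ref{thm:A}(i) gives surjectivity.
\end{proof}

\begin{remark}[Entropy]
Let $E\ge E_c$. By the argument of Step~2, the orbits whose codes have no two equal neighbors form a
compact invariant set of the regularized flow. On it the code is continuous and maps onto a subshift
of entropy $\log2$. So the flow has positive topological entropy on this set.
\end{remark}

\appendix

\section{The three passages}\label{sec:passages}

We prove Proposition~\ref{prop:passages}. We choose first $\eta>0$ small, then $L$ large, and then
$\kappa$ small, and we put $\beta:=\eta/2$. The constants in $O(\cdot)$ and $\asymp$ are absolute.

\subsection*{Outer arcs}

The rescaled form of~\eqref{eq:r} gives $rN\,\delta r=z\,\delta z-s^2p\,\delta p$ for variations at
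fixed phase and energy. So the linearization of $z'=p/N$, $p'=-kz/N$ is
\begin{equation}\label{eq:linear}
  \delta z'=a\,\delta z+\Bigl(\frac1N-\frac{3ks^4p^2}{N^3r^2}\Bigr)\delta p,\qquad
  \delta p'=m\,\delta z-a\,\delta p,
\end{equation}
where
\[
  a:=\frac{3ks^2zp}{N^3r^2},\qquad m:=\frac{3kz^2}{N^3r^2}-\frac kN .
\]

\begin{lemma}[Outer arcs]\label{le:outer}
Suppose that at a phase $\varphi_*\in[0,\eta]$ an orbit has the coordinates $(z_*,p_*)$ with
$|p_*|\le5\eta$, and has distance $\rho\ge\kappa/\eta$ from the nucleus. Put
$\psi:=\varphi-\varphi_*$ and $\mu:=\int_{\varphi_*}^{\pi/2}\kappa(\rho+\psi)^{-3}d\varphi$.
Then on $[\varphi_*,\frac\pi2]$
\[
  p=O(\eta),\qquad R,\,N=1+O(\eta),\qquad z=z_*+O(\eta\psi),\qquad r\asymp\rho+\psi ,
\]
and the solutions of~\eqref{eq:linear} satisfy
\begin{align*}
  \delta p&=\delta p_*+\delta z_*\textstyle\int_{\varphi_*}^\varphi m
    +O(\eta)\bigl(|\delta p_*|+\mu|\delta z_*|\bigr),\\
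  \delta z&=\delta z_*+\textstyle\int_{\varphi_*}^\varphi\delta p
    +O(\eta)\bigl(|\delta p_*|+(1+\mu)|\delta z_*|\bigr).
\end{align*}
\end{lemma}

\begin{proof}
As long as $|p|$ and $|R-1|$ are below a small absolute constant, we have $r\asymp\rho+\psi$.
Then $|p'|\le\kappa r^{-2}$ gives $p=O(\eta)$, and~\eqref{eq:scaled} gives $R=1+O(\eta)$.
So these bounds persist. Moreover $s=O(r)$, so $ks^2=O(\kappa/r)=O(\eta)$.

It follows that $\int|a|=O(\eta)$, that the bracket in~\eqref{eq:linear} is $1+O(\eta)$, and that
$\int|m|=O(\mu)$ and $\int|m|\psi=O(\eta)$. Removing the diagonal terms changes unknowns
and coefficients by factors $1+O(\eta)$. After this $\delta z=\delta z_*+O(\psi)\sup|\delta p|$.
Inserting this into the second equation gives $\sup|\delta p|=O(|\delta p_*|+\mu|\delta z_*|)$,
and then both formulas.
\end{proof}

For each type we shall construct a map $H=(Z,P)$ from two parameters to the final turning point,
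such that $DH$ is invertible with positive entries. By time reversal the derivative of the
passage is then $\pm M_1JM_2^{-1}J$, where $M_1,M_2$ are values of $DH$ and $J=\mathrm{diag}(1,-1)$.
The entries of $JM_2^{-1}J$ all have the sign of $\det M_2$. This will prove (c).

\subsection*{Types $\pm$}

By symmetry it suffices to treat type $+$. Consider the orbits which cross the axis at phase $0$, at a height
$b\ge\kappa/\eta$, with $p=u\in[-5\eta,5\eta]$. Let $H(b,u)$ be the next turning point. Then
\[
  (z_1,p_1)=H(b,u),\qquad (z_0,-p_0)=H(b,-u).
\]
By the formulas of Lipschitz and Neumann for the Bessel function $J_0$, see~\cite{Wat44},
\[
  V(b):=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{b^2+\sin^2\varphi}}
  =\frac\pi2\int_0^\infty e^{-b\lambda}J_0(\lambda/2)^2\,d\lambda .
\]
Hence $V_b<0<V_{bb}$. Lemma~\ref{le:outer} gives $(x,z)=(\sin\varphi,b)+O(\eta\varphi)$. Therefore
\[
  \int_0^\varphi m=\kappa M(\varphi)+O(\eta\mu),\qquad
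  M(\varphi):=\int_0^\varphi\frac{2b^2-\sin^2\chi}{(b^2+\sin^2\chi)^{5/2}}\,d\chi .
\]
The integrand changes sign at most once, from $+$ to $-$, and $M(\frac\pi2)=V_{bb}>0$. So $M>0$ on
$(0,\frac\pi2]$. The three positive quantities $M(\frac\pi2)$, $\int_0^{\pi/2}M$, and $\mu/\kappa$ are
of exact order $b^{-2}$ as $b\to0$ and of exact order $b^{-3}$ as $b\to\infty$. For $b\to0$
substitute $\chi=bt$ and use $\int_0^\infty(2-t^2)(1+t^2)^{-5/2}dt=1$. So the three quantities are
comparable, uniformly in $b$. Lemma~\ref{le:outer} now shows that all entries of $DH$ are positive.
Its determinant is $1$.

In the same way, since $-V_b\asymp\int_0^{\pi/2}(b+\varphi)^{-2}d\varphi$,
\begin{equation}\label{eq:kick}
  P(b,u)-u=\kappa V_b(b)\,(1+O(\eta)).
\end{equation}
The map $(b,u)\mapsto(p_0,p_1)=(-P(b,-u),P(b,u))$ has non-zero Jacobian determinant. It is injective,
because equal values with $b\le\tilde b$ force $u\ge\tilde u$ and $-u\ge-\tilde u$.
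Fix $|p_1|\le\beta$. Since $V_b\sim-1/b$ as $b\to0$, equation~\eqref{eq:kick} gives $|P-u|\le2\eta$. So
$P(b,u)=p_1$ can be solved for $u$ at every $b\ge\kappa/\eta$. Along this curve
$p_0-p_1=-2\kappa V_b(1+O(\eta))$ is positive. It exceeds $2\beta$ at $b=\kappa/\eta$ and tends to $0$
as $b\to\infty$. So the image contains $D_+$, and it meets $D_0$ only in $D_+$.
The passages of type $+$ are by definition the arcs over $D_+$. They satisfy (a)--(d).

\subsection*{Type $0$}

Divide lengths and times by $\kappa$, and denote the new coordinates by $(\hat x,\hat z)$. As
$\kappa\to0$ the regularized system converges smoothly on compact sets to the Kepler problem of energy
$\frac12$. Its regularized solutions are $\omega=c_1e^\tau+c_2e^{-\tau}$.

At a pericenter let $\theta$ be the angle between the $x$-axis and the direction from the pericenter
through the nucleus; at a collision take the direction of ejection. Put $\alpha:=-\arctan(\ell/\kappa)$.
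These are smooth coordinates on the regularized section of pericenters, and time reversal acts by
$\alpha\mapsto-\alpha$. In the Kepler problem the orbit arrives from the direction $\theta-\alpha$ and
leaves in the direction $\theta+\alpha$.

Restrict to the square $|\alpha|,|\theta|\le\eta$. Near the nucleus the curve $\omega$ is then close to a
diagonal through the origin, so it crosses each coordinate axis once. This gives the swing described in (a).

Follow the orbit up to the phase $\varphi_*=L\kappa$. As $\kappa\to0$ this section tends to the section
$\hat x=L\dot x$, and $(\hat z_*,p_*)$ converges in $C^1$ on the square. By the explicit Kepler solutions, as
$L\to\infty$ the limit of $p_*$ tends to $\sin(\theta+\alpha)$ in $C^1$, and the limit of $\hat z_*/L$ stays
bounded in $C^1$. So for large $L\ge2/\eta$ and small $\kappa$ we have $|p_*|\le5\eta$ and
$\rho\ge L\kappa/2$. Moreover both $\partial_\alpha$ and $\partial_\theta$ give
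\[
  \delta p_*=1+O(\eta),\qquad \delta z_*=O(L\kappa),\qquad \mu\,\delta z_*=O(1/L).
\]
By Lemma~\ref{le:outer} the map $H(\alpha,\theta)$ to the next outer turning point satisfies
\[
  H(0,0)=0,\qquad DH=\begin{pmatrix}\pi/2&\pi/2\\1&1\end{pmatrix}+O(\eta).
\]
It is a local diffeomorphism, being a transition map between sections transverse to the flow.
We have $(z_1,p_1)=H(\alpha,\theta)$ and $(z_0,-p_0)=H(-\alpha,\theta)$. So the map
$(\alpha,\theta)\mapsto(p_0,p_1)$ fixes the origin, and its derivative differs by $O(\eta)$ from that of
$(\alpha-\theta,\alpha+\theta)$. It therefore embeds the square onto a set containing $D_0$.
The passages of type $0$ are by definition the arcs over $D_0$. By injectivity $p_1=-p_0$ holds exactly
if $\alpha=0$. This proves (a)--(e).

\subsection*{There are no other passages}

It remains to prove (f). Outside the strip $|x|\le\frac12$ the momentum $p$ changes by $O(\kappa)$.
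Inside the strip $\frac{d^2}{dt^2}r^2\ge1$ by~\eqref{eq:scaled}. So on the part of the arc in the strip
where $r\ge\rho$, the total variation of $p$ is at most
\begin{equation}\label{eq:variation}
  \int_{-\infty}^\infty\frac{\kappa\,dt}{\rho^2+t^2/2}=\frac{\sqrt2\,\pi\kappa}{\rho}.
\end{equation}
If $r\ge\kappa/\eta$ on the whole arc, then $|p|\le5\eta$ throughout. By~\eqref{eq:scaled} the velocity
$\dot x$ does not vanish in the strip. So the arc crosses the axis once and is a passage of type $\pm$.

Otherwise the arc has a pericenter with $r<\kappa/\eta$. Take any sequence of such arcs with $\kappa\to0$.
After rescaling, a subsequence converges to a regularized Kepler orbit of energy $\frac12$.
By~\eqref{eq:variation} both of its asymptotic velocities are parallel to the $x$-axis. The two asymptotes of a
Kepler hyperbola are never parallel, so the limit is a collision orbit along the $x$-axis. Hence
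$(\alpha,\theta)\to0$, up to $x\mapsto-x$. So for small $\kappa$ the arc is a passage of type $0$.
This completes the proof of Proposition~\ref{prop:passages}.

\end{document}
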